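\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mf}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\hX}{\widehat X}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title{\bf Fourier decay and the Salem property of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_t)_{t\ge0}$ be a super-Brownian motion in $\R^d$ whose branching mechanism $\psi$ has lower index $\gamma>1$ and upper index $\eta$ at infinity. We solve, for this process, Kahane's problem of finding the Fourier decay of a natural random measure. We prove that almost surely, at all positive times before extinction simultaneously, the support of $X_t$ is a Salem set of dimension $d\wedge\frac{2}{\eta-1}$. The range over any fixed Borel set of times is also a Salem set. At a fixed time the measure $X_t$ itself has Fourier dimension $d\wedge\frac4\eta$, which can be strictly smaller. When $\psi$ is regularly varying, its normalized Fourier transform converges in distribution at high frequency to a scale mixture of Gaussian or stable laws. We also find the almost sure size of the Fourier transform, with the exact constant for quadratic branching and by an integral test for stable-like branching.
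\end{abstract}

\medskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification.} Primary 60J68; Secondary 42B10; 28A80; 60F05

\medskip
\noindent\textbf{Keywords and Phrases.} Super-Brownian motion; Fourier dimension; Salem set; L\'evy tree; Stable law.

\section{Introduction}

\subsection{Super-Brownian motion and its support}

Fix $d\ge1$ and let $\mf$ be the space of finite measures on $\R^d$ with the weak topology. For $\nu\in\mf$ we write
\[
\nu(f):=\int f\,d\nu,\qquad \|\nu\|:=\nu(1),\qquad \widehat\nu(\xi):=\int \e^{i\xi\cdot x}\,\nu(dx),
\]
and $\supp\nu$ is the closed support of $\nu$. The relation $\nu\le\nu'$ means that $\nu'-\nu\in\mf$. The values of the positive constants $c$ and $C$ can change between lines.

A branching mechanism is a function
\[
\psi(\lambda)=a\lambda+b\lambda^2+\int_{(0,\infty)}\big(\e^{-\lambda r}-1+\lambda r\big)\,\Pi(dr),\qquad\lambda\ge0,
\]
where $a,b\ge0$ and $\int(r\wedge r^2)\,\Pi(dr)<\infty$. We exclude the case where $b=0$ and $\Pi=0$, and we put $\bar\Pi(r):=\Pi((r,\infty))$. The \textit{$\psi$-super-Brownian motion} is the c\`adl\`ag $\mf$-valued strong Markov process $(X_t,\pp_\mu)$ such that
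\[
\E_\mu\big[\e^{-X_t(f)}\big]=\e^{-\mu(u_t)},\qquad \partial_tu=\tfrac12\Delta u-\psi(u),\quad u_0=f,
\]
for bounded $f\ge0$, the equation being understood in the mild sense; see \cite{Li}. We fix a nonzero initial measure $\mu$ with compact support and write $\pp$ for $\pp_\mu$. The small scale structure of $X$ depends on the lower and upper indices
\[
\gamma:=\liminf_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda},\qquad
\eta:=\limsup_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda},
\]
which satisfy $1\le\gamma\le\eta\le2$. The range of $X$ over a set of times $E\subset(0,\infty)$ is
\[
\mathcal R_E:=\bigcup_{t\in E}\supp X_t .
\]

The size of these sets is well understood. For quadratic branching its study goes back to Dawson and Hochberg \cite{DH}, and we refer to \cite{Perkins,Serlet} for exact Hausdorff measures and for statements that are uniform in time. General mechanisms were treated by Delmas \cite{Delmas} and by Duquesne and Le Gall \cite{DLG}. By \cite[Theorem 6.3]{DLG}, if $\gamma>1$ and $t>0$ is fixed, then
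\begin{equation}\label{eq:DLG}
\dimH\supp X_t=d\wedge\frac{2}{\eta-1}\qquad\text{a.s. on }\{X_t\ne0\}.
\end{equation}
Balan\c{c}a and Mytnik \cite{BM} obtained uniform dimension results for stable branching.

Hausdorff dimension measures the decay of Fourier transforms in a mean square sense, and it does not imply any pointwise decay. Kahane \cite{K93} proposed the general problem of determining the pointwise decay for natural random measures. One asks whether the Fourier transform tends to zero, at what rate, and whether this rate is the best that the Hausdorff dimension allows.

For Brownian images of subsets of the line the answer is in \cite[Chapter 17]{K85}, and for a class of random Cantor measures it is in \cite{SS}. More recently the problem was solved for Mandelbrot cascades in \cite{CHQW,CLS}, and under minimal integrability in \cite{Cai}. For Gaussian multiplicative chaos see \cite{GV,LQT}. The papers \cite{CHQW,GV} also prove limit laws for rescaled Fourier coefficients. Apart from Brownian images, these measures are obtained by multiplying a fixed measure by random weights, and super-Brownian motion is not of that form. Blount and Bose \cite{BB} used the Fourier transform of a superprocess with quadratic branching to prove Hilbert space regularity, which is again a mean square statement. To our knowledge, the Fourier dimensions of $X_t$, of its support and of its range have not been determined before, even for quadratic branching.

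In this paper we determine all three. Theorem \ref{thm:salem} concerns the sets, and Theorems \ref{thm:law} and \ref{thm:as} concern the measure $X_t$.

\subsection{Fourier dimension and stable laws}

We recall some definitions, for which \cite{Mattila} may be consulted. The Fourier dimension of a nonzero $\nu\in\mf$ is
\[
\dimF\nu:=\sup\big\{s\in[0,d]:\ \widehat\nu(\xi)=O(|\xi|^{-s/2})\text{ as }|\xi|\to\infty\big\}.
\]
For $A\subset\R^d$, $\dimF A$ is the supremum of $\dimF\nu$ over all nonzero $\nu$ whose support is a compact subset of $A$. The empty set has dimension $0$. One always has $\dimF A\le\dimH A$, and $A$ is a \textit{Salem set} if equality holds. Since $\dimF$ is monotone and $\dimH$ is countably stable, a countable union of Salem sets is a Salem set.

For $\alpha\in(1,2]$ let $U_\alpha$ be an isotropic complex $\alpha$-stable random variable, normalized by
\[
\E\big[\e^{i\re(\bar zU_\alpha)}\big]=\e^{-|z|^\alpha},\qquad z\in\C .
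\]
Thus $U_2$ is a complex Gaussian. We also put
\[
c_\alpha:=\frac{|\cos(\pi\alpha/2)|}{\pi\alpha}\int_0^{2\pi}|\cos\varphi|^\alpha\,d\varphi,
\]
so that $c_2=1/2$.

\subsection{The main results}

Each statement below specifies which of the following conditions it needs.
\begin{description}
\item{(A1)} $\gamma>1$.
\item{(A2)} $\psi$ is regularly varying at infinity with index $\alpha\in(1,2]$.
\item{(A3)} $b>0$ and $\Pi=0$.
\item{(A4)} $b=0$, and there is $\alpha\in(1,2)$ such that $cr^{-\alpha}\le\bar\Pi(r)\le Cr^{-\alpha}$ for all small $r$.
\end{description}
Each of (A2), (A3) and (A4) implies (A1). If $b>0$, then $\psi(\lambda)\sim b\lambda^2$ and (A2) holds with $\alpha=2$. The mechanism $\psi(\lambda)=\lambda^{1+\beta}$ with $0<\beta<1$ satisfies (A2) and (A4), with $\alpha=\gamma=\eta=1+\beta$.

\begin{theorem}\label{thm:salem}
Let $\psi$ be any branching mechanism, and read $1/(\eta-1)$ as $\infty$ if $\eta=1$.
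\begin{description}
\item{(i)} Almost surely, for all $t>0$, $s<1/(\eta-1)$ and $\varepsilon>0$ there is a measure $\nu\le X_{t-}$ such that
\[
\|X_{t-}-\nu\|\le\varepsilon\qquad\text{and}\qquad\widehat\nu(\xi)=O(|\xi|^{-s}).
\]
\end{description}
If (A1) holds, then we also have the following.
\begin{description}
\item{(ii)} Almost surely, for all $t>0$ such that $X_t\neq0$,
\[
\dimF\supp X_t=\dimH\supp X_t=d\wedge\frac2{\eta-1}.
\]
\item{(iii)} For every Borel set $E\subset(0,\infty)$, $\mathcal R_E$ is almost surely a Salem set. The whole range $\mathcal R_{(0,\infty)}$ has Fourier dimension $d\wedge\frac{2\eta}{\eta-1}$.
\end{description}
\end{theorem}

\begin{theorem}\label{thm:law}
Suppose that (A2) holds and fix $t>0$. As $|\xi|\to\infty$,
\[
\Big(X,\ \psi^{-1}(|\xi|^2)\,\hX_t(\xi)\Big)\stackrel{d}{\longrightarrow}\Big(X,\ (c_\alpha\|X_t\|)^{1/\alpha}\,U_\alpha\Big),
\]
where $U_\alpha$ is independent of $X$.
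\end{theorem}

\begin{theorem}\label{thm:as}
Fix $t>0$. Each of the following holds almost surely on $\{X_t\ne0\}$.
\begin{description}
\item{(i)} If $\eta>1$, then
\[
\limsup_{|\xi|\to\infty}\frac{\log|\hX_t(\xi)|}{\log|\xi|}=-\frac2\eta,
\qquad\text{and hence}\qquad \dimF X_t=d\wedge\frac4\eta .
\]
\item{(ii)} Under (A3),
\[
\limsup_{|\xi|\to\infty}\frac{|\xi|\,|\hX_t(\xi)|}{\sqrt{\log|\xi|}}=\sqrt{2bd\,\|X_t\|}.
\]
\item{(iii)} Under (A4), for a given nondecreasing function $l:[1,\infty)\to(0,\infty)$,
\[
\limsup_{|\xi|\to\infty}\frac{|\xi|^{2/\alpha}|\hX_t(\xi)|}{l(|\xi|)}=
\begin{cases}0&\text{if }\int_1^\infty R^{-1}l(R)^{-\alpha}\,dR<\infty,\\
\infty&\text{otherwise.}\end{cases}
\]
\end{description}
\end{theorem}

Under (A1), the measure $X_t$ attains the Fourier dimension of its support if and only if $\eta=2$ or $d\le4/\eta$. In the other cases its decay is spoiled by large jumps shortly before time $t$. Theorem \ref{thm:salem}(i) shows that it suffices to discard an arbitrarily small mass to recover the optimal decay. For quadratic branching nothing has to be discarded, and the order of magnitude in Theorem \ref{thm:as}(ii) is an upper bound at all times; see \eqref{eq:unif}.

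The Fourier transform of a projected measure is a restriction of the original Fourier transform. So Theorem \ref{thm:salem} gives a projection theorem with no exceptional times or directions. Under (A1), almost surely, for all $t>0$ with $X_t\ne0$, every $k$-dimensional orthogonal projection of $\supp X_t$ has Hausdorff dimension $k\wedge\frac2{\eta-1}$, and it has positive Lebesgue measure if $k<\frac2{\eta-1}$.

The theorems extend to a supercritical mechanism ($a<0$) with a positive root $\lambda^*$. Indeed, conditioning on $\|X_t\|\to0$ gives the mechanism $\psi(\lambda^*+\cdot)$. This conditioning is an equivalent change of measure on bounded time intervals, and it preserves $b$, $\gamma$, $\eta$ and (A1)--(A4).

Truncation of large jumps is a standard tool for superprocesses with stable branching, as is the use of jumps near the terminal time to prove irregularity; see \cite{FMW,He,MP}. For Theorem \ref{thm:salem}(i) we let the truncation level depend on the binary digits of $t$, so that only $O(2^n)$ truncated processes are needed at time scale $2^{-n}$. Theorem \ref{thm:salem}(iii) comes from Proposition \ref{prop:tree}, which extends Kahane's theorem on Brownian images from the line to real trees. There we use his moment method together with a parity argument. For Theorem \ref{thm:law} we continue $\psi$ to the right half-plane and read the limit from a conditional characteristic exponent which is linear in $X$. This technique was used for large time limits in \cite{RSSZ} and \cite{Yang}.

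\section{Preliminaries}

\subsection{The martingale measure}

For $\rho>0$ put
\[
m(\rho):=\int_{(\rho,\infty)}r\,\Pi(dr),\qquad \sigma^2(\rho):=2b+\int_{(0,\rho]}r^2\,\Pi(dr).
\]
From $\frac13(x\wedge x^2)\le\e^{-x}-1+x\le x\wedge x^2$ we get
\begin{equation}\label{eq:trunc}
\rho^{-1}m(\rho)+\rho^{-2}\sigma^2(\rho)\le3\psi(1/\rho).
\end{equation}
The function $\psi(\lambda)/\lambda$ is increasing, concave and nonnegative. Therefore
\begin{equation}\label{eq:scale}
\psi(y\lambda)\le (y\vee y^2)\,\psi(\lambda),\qquad y,\lambda\ge0 .
\end{equation}

Let $(\F_t)$ be the usual augmentation of the filtration of $X$. We use the following facts from \cite[Chapter 7]{Li}. Every jump of $X$ has the form $X_s-X_{s-}=r\delta_x$ with $r>0$. The point process of the triples $(s,x,r)$ has compensator $ds\,X_{s-}(dx)\,\Pi(dr)$. In particular, for fixed $t>0$ we have $X_t=X_{t-}$ a.s. and $\F_t=\F_{t-}$. The martingale measure $M$ of $X$ is the sum of the compensated jumps and of a continuous part $M^c$, and $\iint F\,dM^c$ has quadratic variation $2b\int X_s(F_s^2)\,ds$. With $q(\xi):=a+|\xi|^2/2$, the mild form of the martingale problem gives
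\begin{equation}\label{eq:mild}
\hX_t(\xi)=\e^{-q(\xi)(t-t_0)}\hX_{t_0}(\xi)+\int_{t_0}^t\!\int\e^{-q(\xi)(t-s)}\e^{i\xi\cdot x}\,M(ds,dx),\qquad 0\le t_0\le t .
\end{equation}

The total mass is a nonnegative supermartingale. Hence, almost surely, $\inf_{s\le t}\|X_s\|>0$ for every $t$ with $X_t\ne0$. Let $\phi(x):=(1+|x|^2)^{1/2}$. As $\Delta\phi\le d\phi$, the process $\e^{-sd/2}X_s(\phi)$ is also a supermartingale. So for a fixed integer $T$ the events
\[
\Omega_K:=\Big\{\sup_{s\le T}X_s(\phi)\le K\Big\},\qquad K=1,2,\dots,
\]
increase to an event of probability one. When a time $t$ is fixed we take $T\ge t$. On $\Omega_K$, if $\nu\le X_s$ for some $s\le T$, then $\widehat\nu$ is bounded by $K$ and is $K$-Lipschitz. We also put $\tau_K:=\inf\{s:\|X_s\|>K\}$.

We need the Bernstein--Freedman inequality \cite[Lemma 2.1]{vdG}. If $L$ is a real, locally square integrable martingale with $L_0=0$ and jumps bounded by $\rho\ge0$ in absolute value, then
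\begin{equation}\label{eq:freedman}
\pp\big(|L_t|\ge x,\ \langle L\rangle_t\le w\big)\le2\exp\Big(-\frac{x^2}{2(w+\rho x)}\Big),\qquad x,w>0 .
\end{equation}

\begin{lemma}\label{lem:L1}
For $\nu\in\mf$, $u>0$, $\xi\ne0$ and $h:=u\wedge|\xi|^{-2}$,
\[
\E_\nu\big|\hX_u(\xi)-\e^{-q(\xi)u}\widehat\nu(\xi)\big|\le\big(\sigma^2(1)\|\nu\|h\big)^{1/2}+4m(1)\|\nu\|h .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:mild} and $\E_\nu\|X_s\|\le\|\nu\|$. The part of the integral that comes from $M^c$ and from the compensated jumps of size at most $1$ has second moment at most $\sigma^2(1)\|\nu\|\int_0^u\e^{-|\xi|^2s}ds$. The rest has first absolute moment at most $2m(1)\|\nu\|\int_0^u\e^{-|\xi|^2s/2}ds$.
\end{proof}

\subsection{Removing large jumps}

For $\rho>0$ define the branching mechanism
\[
\psi_\rho(\lambda):=(a+m(\rho))\lambda+b\lambda^2+\int_{(0,\rho]}\big(\e^{-\lambda r}-1+\lambda r\big)\,\Pi(dr).
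\]

\begin{lemma}\label{lem:couple}
There is a c\`adl\`ag Markov process $(Y,Z)$ on $\mf\times\mf$ such that, in the filtration of the pair, $Y$ is a $\psi_\rho$-super-Brownian motion and $Y+Z$ is a $\psi$-super-Brownian motion. If $\Pi=0$ and $Z_0=0$, then $Z\equiv0$.
\end{lemma}

\begin{proof}
Take the two-type superprocess \cite[Chapters 2 and 6]{Li} with
$\E[\e^{-Y_t(f)-Z_t(g)}]=\e^{-Y_0(u_t)-Z_0(w_t)}$, where $u_0=f$, $w_0=g$ and
\[
\partial_tu=\tfrac12\Delta u-\psi_\rho(u)+\int_{(\rho,\infty)}(1-\e^{-rw})\,\Pi(dr),\qquad
\partial_tw=\tfrac12\Delta w-\psi(w).
\]
In words, the jumps of the first type that exceed $\rho$ are given the second type. If $g=0$, then $w=0$ and $u$ solves the equation with mechanism $\psi_\rho$. If $g=f$, then $u=w$, because
$\psi_\rho(\lambda)-\int_{(\rho,\infty)}(1-\e^{-r\lambda})\,\Pi(dr)=\psi(\lambda)$.
These two facts and the Markov property identify $Y$ and $Y+Z$. For the last assertion take $f=0$.
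\end{proof}

\subsection{L\'evy trees and related facts}

Let $(\T,\varrho)$ be a compact rooted real tree. The height of a vertex is its distance from the root. We write $\T(t)$ for the set of vertices of height $t$, and $\T(E):=\bigcup_{t\in E}\T(t)$. A Brownian motion indexed by $\T$ is an $\R^d$-valued Gaussian process $W$ with a prescribed value at the root, constant mean and independent coordinates, such that each coordinate of $W(x)-W(y)$ has variance $\varrho(x,y)$. The next proposition collects results of \cite[Sections 4--6]{DLG}.

\begin{proposition}\label{prop:DLG}
Suppose that (A1) holds. One can construct $X$ from a countable family of compact rooted real trees $\T_i$, finite measures $\ell_i^t$ determined by $\T_i$, and maps $W_i:\T_i\to\R^d$, by the formula
\[
X_t=\sum_i\ell_i^t\circ W_i^{-1},\qquad t>0.
\]
Given the trees and the positions of their roots, $W_i$ is a Brownian motion indexed by $\T_i$. Moreover, the following holds almost surely.
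\begin{description}
\item{(a)} For each $\varepsilon>0$ only finitely many trees reach height $\varepsilon$. Each $W_i$ is H\"older continuous of every order less than $1/2$, and $\dimH\T_i=\eta/(\eta-1)$.
\item{(b)} $\supp\ell_i^t\subset\T_i(t)$ for all $i$ and all $t>0$. Equality holds for all $t$ outside a countable set $\mathcal D$ determined by the trees.
\item{(c)} For fixed $s,\varepsilon>0$, let $\mathcal N(s,\varepsilon)$ be the number of connected components of the part of the forest strictly above height $s$ that exceed height $s+\varepsilon$. Given $\|X_s\|$, it is a Poisson variable with mean $\|X_s\|v(\varepsilon)$, where $\int_{v(\varepsilon)}^\infty du/\psi(u)=\varepsilon$.
\end{description}
\end{proposition}

In particular, under (A1) the set $\supp X_t$ is compact for all $t>0$.

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:salem}(i)}

Let $p=2$ if $\eta=2$, and otherwise choose $p\in(\eta,2)$. Then $\psi(\lambda)\le C\lambda^p$ for $\lambda\ge1$. Choose $\kappa\in(\frac1p,\frac1{p-1})$ and put
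\[
\theta:=1+\kappa(2-p),\qquad\rho_n:=2^{-\kappa n},\qquad a_n:=a+m(\rho_n).
\]
By \eqref{eq:trunc}, $m(\rho_n)\le C\rho_n^{1-p}$ and $\sigma^2(\rho_n)\le C\rho_n^{2-p}$. Also $2\kappa-\theta=\kappa p-1>0$. Hence
\begin{equation}\label{eq:param}
\sum_na_n2^{-n}<\infty,\qquad 2^{-n}\sigma^2(\rho_n)\le C2^{-\theta n},\qquad\sqrt n\,\rho_n\le C2^{-\theta n/2}.
\end{equation}
As $\kappa\uparrow1/(p-1)$ we have $\theta\to1/(p-1)$, so $\theta$ can be made larger than any given $s<1/(\eta-1)$. It is therefore enough to fix $p,\kappa,T,K$ and to prove the assertion on $\Omega_K$, for $t\le T$, with the bound $\widehat\nu(\xi)=O(|\xi|^{-\theta}\sqrt{\log|\xi|})$.

\medskip
\noindent\textit{Step 1: a family of truncated processes.}
For a dyadic interval $I=((k-1)2^{-n},k2^{-n}]$ of generation $n$ put $s(I):=(k-2)2^{-n}$. Let $I_n(t)$ be the interval of generation $n$ that contains $t$, and let $t_n:=s(I_n(t))$. Then
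\begin{equation}\label{eq:dyadic}
2^{-n}<t-t_n\le2^{1-n},\qquad t_{n+1}-t_n\in\{2^{-n-1},2^{-n}\}.
\end{equation}

Fix $N\ge1$. Let $I\subset(2^{-N},T]$ have generation $n\ge N$, and let $I_N\supset\dots\supset I_n=I$ be the dyadic intervals of generations $N,\dots,n$ that contain it. We define a law $Q_I$ for $(X,\nu_{I_N},\dots,\nu_{I_n})$ as follows. Run $X$ until time $s(I_N)$ and put $\nu_{I_N}:=X_{s(I_N)}$. For $j=N,\dots,n-1$, run the process of Lemma \ref{lem:couple} with $\rho=\rho_j$ on $[s(I_j),s(I_{j+1})]$, starting from $(\nu_{I_j},X_{s(I_j)}-\nu_{I_j})$. On that time interval put $X:=Y+Z$, and let $\nu_{I_{j+1}}$ be the final value of $Y$. After time $s(I)$ continue $X$ as a $\psi$-super-Brownian motion.

By Lemma \ref{lem:couple}, $X$ has law $\pp$ under $Q_I$. For the same reason, if $n>N$, deleting the last coordinate turns $Q_I$ into $Q_{I_{n-1}}$. We can thus realize all the $\nu_I$ together. First sample $X$. Then, generation by generation, sample each $\nu_I$ from its conditional law under $Q_I$, given $X$ and the measures of the intervals that strictly contain $I$. Each chain has the prescribed law, and
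\[
\nu_I\le X_{s(I)}\qquad\text{for all }I.
\]
We do this for every $N$ on one probability space, and suppress $N$ in the notation.

\medskip
\noindent\textit{Step 2: the increments.}
Let $J$ have generation $n+1>N$, and let $I\supset J$ have generation $n$. Put
\[
D_J(\xi):=\widehat\nu_J(\xi)-\e^{-(a_n+|\xi|^2/2)(s(J)-s(I))}\,\widehat\nu_I(\xi),\qquad
\varepsilon_n:=A\sqrt n\,2^{-\theta n/2},
\]
where $A\ge3K$ will be chosen below. Apply \eqref{eq:mild} to the process $Y$ in the last stage of the definition of $Q_J$. The real and imaginary parts of $D_J(\xi)$ are terminal values of martingales with jumps bounded by $\rho_n$. Since $Y\le X$, their brackets are at most $K2^{-n}\sigma^2(\rho_n)$ on $\Omega_K$. By \eqref{eq:freedman} and \eqref{eq:param},
\[
\pp\big(\Omega_K,\ |D_J(\xi)|>2\varepsilon_n\big)\le4\exp\Big(-\frac{A^2n}{C(K+A)}\Big)\le4\e^{-cAn},
\]
where $c$ does not depend on $A,N,J$ or $\xi$.

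On $\Omega_K$ the function $D_J$ is bounded by $2K$ and is $3K$-Lipschitz. The ball $\{|\xi|\le2^n\}$ has a $2^{-\theta n/2}$-net with at most $C2^{nd(1+\theta/2)}$ points. For given $n$ there are at most $nT2^{n+1}$ pairs $(N,J)$. So if $A$ is large enough, the Borel--Cantelli lemma gives, almost surely on $\Omega_K$, an integer $N_0$ such that
\begin{equation}\label{eq:incr}
\sup_{|\xi|\le2^n}|D_J(\xi)|\le3\varepsilon_n
\end{equation}
for all $n\ge N\ge N_0$ and all $J$ of generation $n+1$.

\medskip
\noindent\textit{Step 3: passage to the limit.}
The rest of the argument is deterministic. Let $t\in(0,T]$ and let $N\ge N_0$ satisfy $2^{-N}<t$. Write $\nu_n:=\nu_{I_n(t)}$ and $D_n:=D_{I_{n+1}(t)}$. Since $\nu_n\le X_{t_n}$ and $X_{t_n}\to X_{t-}$, the sequence $(\nu_n)$ has a weak limit point $\nu\le X_{t-}$. Iterating the definition of $D_n$ gives
\[
|\widehat\nu_j(\xi)|\le K\e^{-|\xi|^2(t_j-t_N)/2}+\sum_{n=N}^{j-1}\e^{-|\xi|^2(t_j-t_{n+1})/2}|D_n(\xi)|.
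\]
Let $j\to\infty$. We use \eqref{eq:dyadic}, together with \eqref{eq:incr} when $2^n\ge|\xi|$ and with $|D_n|\le2K$ when $2^n<|\xi|$. For $|\xi|\ge2$ this yields
\begin{align}
|\widehat\nu(\xi)|&\le K\e^{-|\xi|^22^{-N-1}}+3\sum_{n\ge N}\varepsilon_n\e^{-|\xi|^22^{-n-2}}+2K\e^{-|\xi|/4}\log_2|\xi|\nonumber\\
&\le C_N\,|\xi|^{-\theta}\sqrt{\log|\xi|},\label{eq:decay}
\end{align}
where $C_N$ does not depend on $t$. The same iteration at $\xi=0$ gives
\[
\|\nu\|\ge\exp\Big(-\sum_{n\ge N}a_n2^{-n}\Big)\|X_{t_N}\|-3\sum_{n\ge N}\varepsilon_n .
\]
By \eqref{eq:param}, the right side tends to $\|X_{t-}\|$ as $N\to\infty$. So $\|X_{t-}-\nu\|$ is as small as we wish. The conclusion is a property of the path of $X$ alone, so by Fubini's theorem it holds almost surely on the original probability space.\qed

\medskip
Under (A3) we have $\theta=1$, $\nu_I=X_{s(I)}$ and $\nu=X_t$. Thus \eqref{eq:decay} shows that almost surely, for all $0<\delta<T$,
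\begin{equation}\label{eq:unif}
\sup_{\delta\le s\le T}|\hX_s(\xi)|=O\big(|\xi|^{-1}\sqrt{\log|\xi|}\big).
\end{equation}

\subsection{Proofs of Theorem \ref{thm:salem}(ii) and (iii)}

In this subsection (A1) is in force, and $X$ is constructed as in Proposition \ref{prop:DLG}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:salem}(ii):}
If $X_t\ne0$, then $0\ne X_{t-}\le X_t$. So part (i) gives $\dimF\supp X_t\ge d\wedge\frac2{\eta-1}$. It remains to prove the upper bound in \eqref{eq:DLG} at all times, which we do with the covering by subtrees used in \cite{DLG}.

Let $1<p<\eta$ and $1<\gamma'<\gamma$. There are arbitrarily large $\lambda$ with $\psi(\lambda)\ge\lambda^p$. For such $\lambda$ and all $u\ge\lambda$ we have both $\psi(u)\ge u\lambda^{p-1}$ and $\psi(u)\ge u^{\gamma'}$. Splitting the integral at $\lambda^{1/(\gamma'-1)}$ gives $\int_\lambda^\infty du/\psi(u)\le C\lambda^{1-p}\log\lambda$, that is, $v(C\lambda^{1-p}\log\lambda)\le\lambda$. Since $v$ is decreasing and $p$ is arbitrary,
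\begin{equation}\label{eq:v}
\liminf_{n\to\infty}\frac{\log v(2^{-n})}{n\log2}\le\frac1{\eta-1}.
\end{equation}

By Proposition \ref{prop:DLG}(c) and the exponential Markov inequality,
\[
\pp\big(\mathcal N(s,2^{-n})>2Kv(2^{-n})+2n,\ \|X_s\|\le K\big)\le\e^{-2n}.
\]
So almost surely on $\Omega_K$, for all large $n$ and all $s\in2^{-n}\mathbb Z\cap(0,T]$, we have $\mathcal N(s,2^{-n})\le2Kv(2^{-n})+2n$.

Now let $t\in(0,T]$. By \eqref{eq:dyadic}, each vertex of height $t$ lies in a component counted by $\mathcal N(t_n,2^{-n})$. Two such vertices in the same component are at distance at most $2^{2-n}$. By Proposition \ref{prop:DLG}(a) and (b), for each $\delta>0$ and all large $n$ the set $\supp X_t$ is covered by $2Kv(2^{-n})+2n$ sets of diameter at most $2^{-n(1/2-\delta)}$. Together with \eqref{eq:v} this gives $\dimH\supp X_t\le2/(\eta-1)$.\qed

\begin{proposition}\label{prop:tree}
Let $W$ be a Brownian motion indexed by a deterministic compact rooted real tree $(\T,\varrho)$. Suppose that $W$ is almost surely H\"older continuous of every order less than $1/2$. Then for every Borel set $A\subset\T$, almost surely,
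\[
\dimF W(A)=\dimH W(A)=d\wedge2\dimH A .
\]
\end{proposition}

\begin{proof}
H\"older continuity gives $\dimH W(A)\le d\wedge2\dimH A$. Let $0<s<\dimH A$. By Frostman's lemma in metric spaces \cite{Howroyd}, there is a probability measure $\omega$ with compact support in $A$ which gives mass at most $Cr^s$ to each ball of radius $r$. Hence
\[
\mathcal I(\xi):=\iint\e^{-|\xi|^2\varrho(x,y)/2}\,\omega(dx)\,\omega(dy)\le C|\xi|^{-2s}.
\]
Let $\nu:=\omega\circ W^{-1}$. For an integer $n\ge1$,
\begin{equation}\label{eq:moment}
\E|\widehat\nu(\xi)|^{2n}=\int\e^{-|\xi|^2V(x_1,\dots,x_{2n})/2}\,\omega(dx_1)\cdots\omega(dx_{2n}),
\end{equation}
where $V$ is the variance of one coordinate of $\sum_{j}(-1)^jW(x_j)$.

Consider the finite tree spanned by the root and $x_1,\dots,x_{2n}$, with these points and the branch points as vertices. The increments of $W$ along its edges are independent. Writing $|e|$ for the length of an edge $e$, we get
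\[
V=\sum_e|e|\Big(\sum_{j:\ x_j\text{ above }e}(-1)^j\Big)^2 .
\]
Call $e$ odd if the inner sum has an odd number of terms. Then $V$ is at least the total length of the odd edges.

We now pair the indices $1,\dots,2n$, working from the leaves to the root. At each vertex, collect the indices located there and those passed down to it. Pair as many of them as possible, and pass the remaining one, if there is one, down the next edge. No index is left at the root, since $2n$ is even. An edge carries exactly one index if it is odd, and none otherwise. Each pair is joined by the edges that its two indices have travelled. Therefore $V\ge\sum\varrho(x_j,x_k)$, where the sum is over the pairs $\{j,k\}$.

Bounding the integrand in \eqref{eq:moment} by a sum over all pairings, we obtain
\[
\E|\widehat\nu(\xi)|^{2n}\le(2n-1)!!\ \mathcal I(\xi)^n\le C_n|\xi|^{-2sn}.
\]
So for $\delta>0$, the probability that $|\widehat\nu(\xi)|>|\xi|^{\delta-s}$ decays faster than any power of $|\xi|$. Apply the Borel--Cantelli lemma to $2^{-ks}$-nets of the shells $\{2^k\le|\xi|\le2^{k+1}\}$. Since $\nu$ has compact support, $\widehat\nu$ is Lipschitz, and it follows that $\widehat\nu(\xi)=O(|\xi|^{\delta-s})$ almost surely. Finally let $\delta\downarrow0$ and $s\uparrow\dimH A$.
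\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:salem}(iii):}
By Proposition \ref{prop:DLG}(a) and (b),
\[
\mathcal R_E=\bigcup_iW_i\big(\T_i(E\setminus\mathcal D)\big)\ \cup\bigcup_{t\in E\cap\mathcal D}\supp X_t .
\]
The sets in the first union are Salem sets by Proposition \ref{prop:tree}, applied conditionally on the trees and the positions of their roots. Those in the second union are Salem sets by part (ii). Both unions are countable, so $\mathcal R_E$ is a Salem set.

Let $E=(0,\infty)$. The covering in the proof of (ii) shows that $\dimH\T_i(t)\le1/(\eta-1)$ for all $t>0$. Hence $\dimH\T_i(E\setminus\mathcal D)=\dimH\T_i=\eta/(\eta-1)$, and Proposition \ref{prop:tree} gives the stated value.\qed

\subsection{Proof of Theorem \ref{thm:law}}

Fix $z=|z|\e^{i\varphi}\in\C$ and put $B:=\psi^{-1}(|\xi|^2)$. It suffices to show that for every bounded $\F_\infty$-measurable $H$,
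\begin{equation}\label{eq:goal}
\E\Big[H\,\e^{iB\re(\bar z\hX_t(\xi))}\Big]\longrightarrow\E\Big[H\,\e^{-c_\alpha\|X_t\||z|^\alpha}\Big].
\end{equation}
Let $\psi_0(\lambda):=\psi(\lambda)-a\lambda$, extended to $\re\lambda\ge0$ by its defining formula. Put $t_0:=t-1/|\xi|$ and
\[
F_s(x):=B|z|\,\e^{-q(\xi)(t-s)}\cos(\xi\cdot x-\varphi).
\]
For $t_0\le u\le t$ define
\[
L_u:=\int_{t_0}^u\!\int F_s(x)\,M(ds,dx),\qquad \Phi_u:=\int_{t_0}^uX_s\big(\psi_0(-iF_s)\big)\,ds,
\]
and let $L_u=\Phi_u=0$ for $u\le t_0$. Since $B\le C|\xi|^2$ for large $\xi$, \eqref{eq:mild} gives $B\re(\bar z\hX_t(\xi))-L_t\to0$ in probability. By It\^o's formula, $\exp(iL_u-\Phi_u)$ is a local martingale.

We first find the limit of $\Phi_t$. Let $h_B(\zeta):=\psi_0(B\zeta)/\psi(B)$. The substitution $s=t-2y/|\xi|^2$ gives
\[
\Phi_t=2\int_0^{|\xi|/2}\!\int h_B\Big(-i|z|\e^{-(1+2a/|\xi|^2)y}\cos(\xi\cdot x-\varphi)\Big)\,X_{t-2y/|\xi|^2}(dx)\,dy .
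\]
By Lemma \ref{lem:rv}, the inner integrand is bounded by $C\e^{-y}$. For fixed $y$ it differs by $o(1)$, uniformly in $x$, from
\[
|z|^\alpha\e^{-\alpha y}f(\xi\cdot x-\varphi),\qquad\text{where }f(\vartheta):=(-i\cos\vartheta)^\alpha .
\]
The function $f$ is continuous and $2\pi$-periodic, with mean $-\alpha c_\alpha/2$. Approximate it uniformly by trigonometric polynomials. For each integer $j\ne0$, Lemma \ref{lem:L1} gives $\E|\hX_s(j\xi)|\to0$ uniformly in $s\in[t/2,t]$, so only the mean of $f$ contributes in the limit. Also $\|X_s\|\to\|X_t\|$ a.s. as $s\uparrow t$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_t\longrightarrow-c_\alpha\|X_t\||z|^\alpha\qquad\text{in probability.}
\end{equation}

The same bound on the integrand shows that $|\Phi_{u\wedge\tau_K}|\le CK$. So the variables
$\mathcal E_\xi:=\exp(iL_{t\wedge\tau_K}-\Phi_{t\wedge\tau_K})$
are bounded uniformly in $\xi$, and $\E[\mathcal E_\xi\mid\F_{t_0}]=1$. Since $\F_t=\F_{t-}$, for every bounded $G$ we have
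\[
\E[G\mathcal E_\xi]-\E[G]=\E\big[\big(\E[G\mid\F_t]-\E[G\mid\F_{t_0}]\big)\mathcal E_\xi\big]\longrightarrow0 .
\]
Take $G=H1_{\{\tau_K>t\}}\e^{-c_\alpha\|X_t\||z|^\alpha}$. By \eqref{eq:Phi} and bounded convergence, we obtain \eqref{eq:goal} with $H1_{\{\tau_K>t\}}$ in place of $H$. Letting $K\to\infty$ finishes the proof.\qed

\subsection{Proofs of Theorem \ref{thm:as}(i) and (iii)}

The next two propositions hold for every branching mechanism. We write $S_k:=\{\xi:2^k\le|\xi|\le2^{k+1}\}$.

\begin{proposition}\label{prop:upper}
Let $x_k>0$ and $\beta_k:=4^{-k}\psi(1/x_k)$. If $\sum_k\beta_k<\infty$ and $k\beta_k\to0$, then $\sup_{S_k}|\hX_t|=o(x_k)$ almost surely.
\end{proposition}

\begin{proof}
We work on $\Omega_K$ and stop all integrals and sums at $\tau_K$. Since $\psi(1/x)\ge\psi(1)/x$ for $x\le1$, we have $4^kx_k\to\infty$. So we may ignore the first term in \eqref{eq:mild} with $t_0=0$. As $\hX_t$ is $K$-Lipschitz, we may also replace $S_k$ by an $8^{-k}$-net, which has at most $C16^{kd}$ points.

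Fix a small $\delta>0$ and put $r_k:=\delta^2x_k/k$. Consider first the part of the stochastic integral that comes from $M^c$ and from the compensated jumps of size at most $r_k$. By \eqref{eq:trunc}, its real and imaginary parts have brackets at most
\[
K4^{-k}\sigma^2(x_k)\le3Kx_k^2\beta_k\le\delta^3x_k^2/k
\]
for large $k$. By \eqref{eq:freedman}, its modulus exceeds $2\delta x_k$ with probability at most $4\e^{-k/(4\delta)}$. For small $\delta$ these probabilities are summable over all points of all the nets.

Put $w_k(s):=\e^{-4^k(t-s)/2}$. Uniformly on $S_k$, the rest of the integral is at most
\[
\Sigma_k+2K4^{-k}m(r_k),\qquad\text{where }\Sigma_k:=\sum_{\text{jumps }(s,x,r):\ s\le t,\ r>r_k}r\,w_k(s).
\]
By \eqref{eq:trunc} and \eqref{eq:scale},
\begin{equation}\label{eq:mean}
4^{-k}m(r_k)\le3\cdot4^{-k}r_k\,(x_k/r_k)^2\,\psi(1/x_k)=3\delta^{-2}k\beta_k\,x_k=o(x_k).
\end{equation}
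To estimate $\Sigma_k$, write $y:=rw_k(s)/x_k$. Again by \eqref{eq:trunc} and \eqref{eq:scale},
\[
\int_0^t\!\int(y\wedge y^2)\,\Pi(dr)\,ds\le3\int_0^t\psi\big(w_k(s)/x_k\big)\,ds\le6\beta_k .
\]
So the probability that some jump has $y>1$ is at most $6K\beta_k$. The compensated sum of $y$ over the jumps with $y\le1$ and $r>r_k$ has variance at most $6K\beta_k$. Its compensator is at most $2K4^{-k}m(r_k)/x_k$, which tends to $0$ by \eqref{eq:mean}. Since $\sum\beta_k<\infty$, we get $\Sigma_k=o(x_k)$ almost surely.

Thus $\limsup_kx_k^{-1}\sup_{S_k}|\hX_t|\le2\delta$ almost surely, and $\delta$ is arbitrarily small.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $g:[1,\infty)\to(0,\infty)$ be measurable. Suppose that $R^2g(R)\to\infty$ and that
\[
\int_{R_0}^\infty\bar\Pi\big(Ag(R)\big)R^{-3}\,dR=\infty\qquad\text{for all }A,R_0\ge1 .
\]
Let $e_1$ be a unit vector. Then $\limsup_{R\to\infty}|\hX_t(Re_1)|/g(R)=\infty$ almost surely on $\{X_t\ne0\}$.
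\end{proposition}

\begin{proof}
Fix integers $A,R_0\ge1$ and put
\[
G:=\{\nu:\ |\widehat\nu(Re_1)|\le Ag(R)\text{ for all }R\ge R_0\},\qquad H(s,\nu):=\pp_\nu(X_{t-s}\in G).
\]
We must show that $\Gamma:=\{X_t\in G,\ X_t\ne0\}$ is a null event.

Let $u=t-s$, $R=u^{-1/2}$ and $r>5Ag(R)$. Then $u/r\le1/(R^2g(R))$, which tends to $0$ with $u$. Also $\e^{-q(Re_1)u}\to\e^{-1/2}>1/2$. By Lemma \ref{lem:L1} there is $u_0\in(0,t\wedge R_0^{-2})$ such that, for all $u\le u_0$, all such $r$ and all $x$, we have $r>u$ and
\[
\pp_{r\delta_x}\big(|\hX_u(Re_1)|>r/2\big)\ge3/4 .
\]
Let $X'$ and $X''$ be independent $\psi$-super-Brownian motions started from $\nu$ and from $r\delta_x$. The three events $\{X'_u\in G\}$, $\{X'_u+X''_u\in G\}$ and $\{|\widehat{X''_u}(Re_1)|>r/2\}$ cannot all occur, because $r/2>2Ag(R)$. So their probabilities add up to at most $2$. By the branching property,
\begin{equation}\label{eq:drop}
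H(s,\nu)\ge3/4\quad\Longrightarrow\quad H(s,\nu+r\delta_x)\le1/2 .
\end{equation}

Let $\widetilde H_s$ be the c\`adl\`ag version of $\pp(X_t\in G\mid\F_s)$. Since $\F_t=\F_{t-}$, we have $\widetilde H_s\to1$ as $s\uparrow t$, almost surely on $\Gamma$. Moreover, almost surely $H(s,X_{s-})=\widetilde H_s$ for Lebesgue almost every $s<t$. Count the jumps $(s,x,r)$ with
\[
t-u_0<s<t,\qquad r>5Ag\big((t-s)^{-1/2}\big),\qquad H(s,X_{s-})\ge3/4 .
\]
The compensator of this counting process has density
\[
1_{\{H(s,X_{s-})\ge3/4\}}\,\|X_{s-}\|\,\bar\Pi\big(5Ag((t-s)^{-1/2})\big).
\]
It is finite at each time before $t$. By our hypothesis it tends to infinity as $s\uparrow t$, almost surely on $\Gamma$. By L\'evy's extension of the Borel--Cantelli lemma, on $\Gamma$ the counted jumps occur at an infinite sequence of stopping times $s_j\uparrow t$. The strong Markov property and \eqref{eq:drop} give $\widetilde H_{s_j}=H(s_j,X_{s_j})\le1/2$. This is incompatible with $\widetilde H_s\to1$, so $\pp(\Gamma)=0$.
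\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:as}(i):}
For $p>\eta$ take $x_k=4^{-k/p}$ in Proposition \ref{prop:upper}. Then $\beta_k$ decays exponentially, so $\hX_t(\xi)=o(|\xi|^{-2/p})$. This proves the upper bound.

For the lower bound suppose first that $b=0$. Let $1<p<\eta$ and $g(R):=R^{-2/p}$. The integral in Proposition \ref{prop:lower} converges only if $\int_{(0,1]}r^p\,\Pi(dr)<\infty$. Since $x\wedge x^2\le x^p$, this would give $\psi(\lambda)\le C\lambda^p$ for $\lambda\ge1$, contrary to $p<\eta$. So Proposition \ref{prop:lower} applies, and we let $p\uparrow\eta$.

If $b>0$, then $\eta=2$ and $\psi^{-1}(R^2)\sim R/\sqrt b$. By Theorem \ref{thm:law}, for each $\varepsilon>0$,
\[
\pp\big(X_t\ne0,\ |\hX_t(Re_1)|\le R^{-1-\varepsilon}\big)\to0\qquad\text{as }R\to\infty.
\]
This gives the lower bound in this case.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:as}(iii):}
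Under (A4), $\psi(\lambda)=a\lambda+\lambda\int_0^\infty(1-\e^{-\lambda r})\bar\Pi(r)\,dr\le C(1+\lambda^\alpha)$.

Suppose that the integral in the theorem converges. Then $l(2^k)^{-\alpha}$ is summable and nonincreasing, so $k\,l(2^k)^{-\alpha}\to0$. For $x_k:=4^{-k/\alpha}l(2^k)$ we have $\beta_k\le C(4^{-k}+l(2^k)^{-\alpha})$, and Proposition \ref{prop:upper} gives the value $0$.

Suppose that the integral diverges, and let $g(R):=R^{-2/\alpha}l(R)$. By (A4), $\bar\Pi(r)\ge cr^{-\alpha}-C$ for all $r>0$. Hence
\[
\bar\Pi\big(Ag(R)\big)R^{-3}\ge cA^{-\alpha}R^{-1}l(R)^{-\alpha}-CR^{-3},
\]
and Proposition \ref{prop:lower} gives the value $\infty$.\qed

\subsection{Proof of Theorem \ref{thm:as}(ii)}

In this subsection (A3) is in force, so $X$ is continuous and $M=M^c$. Fix $\varepsilon\in(0,1/4)$.

\medskip
\noindent\textit{Upper bound.}
Since $X_t$ has compact support, each partial derivative of $\hX_t$ is the Fourier transform of $\chi X_t$ for some $\chi\in C_c^\infty$. It is therefore the convolution of $\hX_t$ with a Schwartz function, and \eqref{eq:unif} gives
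\begin{equation}\label{eq:grad}
|\nabla\hX_t(\xi)|=O\big(|\xi|^{-1}\sqrt{\log|\xi|}\big).
\end{equation}
Let $\Lambda$ be a union of $2^{-k\varepsilon/d}$-nets of the shells $S_k$, $k\ge1$, with $O(2^{k(d+\varepsilon)})$ points in the $k$th net. By \eqref{eq:grad}, it suffices to bound the upper limit along $\Lambda$.

Fix an angle $\varphi$. By \eqref{eq:mild} with $t_0=0$, $\re(\e^{-i\varphi}\hX_t(\xi))$ is the sum of an exponentially small term and the terminal value of a continuous martingale with bracket
\[
b\int_0^t\e^{-2q(\xi)(t-s)}\Big(\|X_s\|+\re\big(\e^{-2i\varphi}\hX_s(2\xi)\big)\Big)\,ds .
\]
By \eqref{eq:unif}, this bracket is almost surely $(b\|X_t\|+o(1))|\xi|^{-2}$. Let $w>0$ be rational. Apply \eqref{eq:freedman} with $\rho=0$, bracket bound $w|\xi|^{-2}$ and
$x=|\xi|^{-1}\sqrt{2w(d+2\varepsilon)\log|\xi|}$.
The resulting probabilities $2|\xi|^{-d-2\varepsilon}$ are summable over $\Lambda$. So almost surely on $\{b\|X_t\|<w\}$,
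\[
\limsup_{\xi\in\Lambda,\ |\xi|\to\infty}\frac{|\xi|\,|\re(\e^{-i\varphi}\hX_t(\xi))|}{\sqrt{\log|\xi|}}\le\sqrt{2w(d+2\varepsilon)} .
\]
We use this for finer and finer finite sets of angles, and then let $w\downarrow b\|X_t\|$ and $\varepsilon\downarrow0$.

\medskip
\noindent\textit{Lower bound.}
For rational $w>0$ let $\Gamma_w:=\{w<b\|X_t\|<(1+\varepsilon)w\}$. These events cover $\{X_t\ne0\}$. For large $R$ put $t_0:=t-1/R$ and
\[
\Lambda_R:=\{\xi\in R^\varepsilon\mathbb Z^d:\ |\xi-Re_1|\le\varepsilon R\},\qquad n:=\#\Lambda_R .
\]
Then $\log n\sim d(1-\varepsilon)\log R$. Let $\tau$ be the first time $s\ge t_0$ at which either $b\|X_s\|\notin(w,(1+\varepsilon)w)$, or $b|\hX_s(\zeta)|\ge wR^{-\varepsilon/2}$ for some nonzero $\zeta\in\Lambda_R\pm\Lambda_R$. All such $\zeta$ have $|\zeta|\ge R^\varepsilon$. By \eqref{eq:unif}, almost surely on $\Gamma_w$ we have $\tau>t$ for all large $R$.

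For $\xi\in\Lambda_R$ and $t_0\le u\le t$ define
\[
L^\xi_u:=\frac{|\xi|}{\sqrt{(1+2\varepsilon)w}}\int_{t_0}^{u\wedge\tau}\!\int\e^{-q(\xi)(t-s)}\cos(\xi\cdot x)\,M(ds,dx).
\]
Then
\[
\langle L^\xi,L^{\xi'}\rangle_u=\frac{b|\xi||\xi'|}{(1+2\varepsilon)w}\int_{t_0}^{u\wedge\tau}\e^{-(q(\xi)+q(\xi'))(t-s)}\re\big(\hX_s(\xi-\xi')+\hX_s(\xi+\xi')\big)\,ds .
\]
Note that $|\xi||\xi'|\le q(\xi)+q(\xi')$. For large $R$ it follows that $\langle L^\xi\rangle_t\le1$, that $\langle L^\xi\rangle_t\ge1-2\varepsilon$ on $\{\tau>t\}$, and that $|\langle L^\xi,L^{\xi'}\rangle_u|\le2R^{-\varepsilon/2}$ for $\xi\ne\xi'$. Lemma \ref{lem:max} now gives
\[
\pp\Big(\tau>t,\ \max_{\xi\in\Lambda_R}L^\xi_t\le(1-3\varepsilon)\sqrt{2\log n}\Big)\longrightarrow0 .
\]
The first term in \eqref{eq:mild} is $O(\e^{-R/4})$ on $\Lambda_R$. Passing to a sequence $R\to\infty$ along which the above probabilities are summable, we find that almost surely on $\Gamma_w$,
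\[
\limsup_{|\xi|\to\infty}\frac{|\xi|\,|\hX_t(\xi)|}{\sqrt{\log|\xi|}}\ge(1-3\varepsilon)\sqrt{2d(1-\varepsilon)w}\ge(1-3\varepsilon)\sqrt{\frac{1-\varepsilon}{1+\varepsilon}}\,\sqrt{2bd\|X_t\|}.
\]
Letting $\varepsilon\downarrow0$ completes the proof.\qed

\appendix
\section{Appendix}

\begin{lemma}\label{lem:rv}
For $B>0$ and $\re\zeta\ge0$ let $h_B(\zeta):=\psi_0(B\zeta)/\psi(B)$. For $A\ge1$, $h_B$ is $6A$-Lipschitz on $\{\re\zeta\ge0,\ |\zeta|\le A\}$, and $h_B(0)=0$. Under (A2), $h_B(\zeta)\to\zeta^\alpha$ uniformly on this set as $B\to\infty$.
\end{lemma}

\begin{proof}
For $\re\zeta\ge0$ and $|\zeta|\le\lambda$,
\[
|\psi_0'(\zeta)|=\Big|2b\zeta+\int r(1-\e^{-\zeta r})\,\Pi(dr)\Big|\le2b\lambda+2\int r(1\wedge\lambda r)\,\Pi(dr)\le\frac{6\psi(\lambda)}\lambda .
\]
Taking $\lambda=AB$ and using \eqref{eq:scale} gives the Lipschitz bound. By the Arzel\`a--Ascoli theorem, the family $(h_B)$ is relatively compact. Under (A2), each limit point as $B\to\infty$ is continuous on the half-disc, holomorphic in its interior, and equal to $\zeta^\alpha$ for real $\zeta$. So it equals $\zeta^\alpha$ everywhere.
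\end{proof}

The last lemma is proved by a truncated second moment argument, of the kind used for multiplicative chaos in \cite{Ber}.

\begin{lemma}\label{lem:max}
For $n\to\infty$, let $L^1,\dots,L^n$ be continuous martingales, which may depend on $n$, that start from $0$ and run up to time $t$. Suppose that $\langle L^j\rangle_t\le1$ and that $\sup_u|\langle L^j,L^k\rangle_u|\le\delta_n$ for $j\ne k$, where the $\delta_n$ are deterministic and $\delta_n\log n\to0$. Then for $0<x<y\le1$,
\[
\pp\Big(\max_jL^j_t\le x\sqrt{2\log n},\ \ \min_j\langle L^j\rangle_t\ge y\Big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in(x/y,1)$, $\beta\in(\vartheta^2,1)$ and $\varepsilon>0$ with $(1+\varepsilon)\vartheta^2<\beta$. Put $\lambda:=\vartheta\sqrt{2\log n}$ and $\mathcal E^j(\lambda):=\exp(\lambda L^j-\frac12\lambda^2\langle L^j\rangle)$. Let $\tau^j$ be the time at which $\mathcal E^j(\lambda)$ first reaches $n^\beta$, and let $V_j:=\mathcal E^j_{t\wedge\tau^j}(\lambda)$. Then
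\[
\E V_j=1,\qquad\E V_j^2\le n^\beta,\qquad\E[V_jV_k]\le\e^{\lambda^2\delta_n}\quad(j\ne k).
\]
The last bound holds because $V_jV_k$ is the terminal value of an exponential martingale multiplied by $\exp(\lambda^2\langle L^j,L^k\rangle_{t\wedge\tau^j\wedge\tau^k})$. Hence $n^{-1}\sum_jV_j\to1$ in $L^2$. Similarly $\E V_j^{1+\varepsilon}\le\e^{\varepsilon(1+\varepsilon)\lambda^2/2}$, so
\[
\E[V_j;\tau^j\le t]\le n^{-\beta\varepsilon}\,\E V_j^{1+\varepsilon}\le n^{\varepsilon((1+\varepsilon)\vartheta^2-\beta)}\longrightarrow0 .
\]
It follows that $n^{-1}\sum_j\mathcal E^j_t(\lambda)\ge1/2$ with probability tending to one.

Now put $\lambda':=(x/y)\sqrt{2\log n}<\lambda$. On the event in the statement,
\[
\mathcal E^j_t(\lambda)\le\mathcal E^j_t(\lambda')\,\e^{-y(\lambda-\lambda')^2/2}=\mathcal E^j_t(\lambda')\,n^{-y(\vartheta-x/y)^2}\qquad\text{for all }j.
\]
Since $n^{-1}\sum_j\mathcal E^j_t(\lambda')$ has mean one, Markov's inequality shows that this event has probability tending to zero.
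\end{proof}

\end{document}
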